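# Thin-Wall Limit and Junction Conditions for a General Fourth-Order Brane World

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which parity-even theories $f(\mathrm{Riemann})$ in $D\ge4$ dimensions admit thin branes with a kink of the metric. We prove that the field equations have a regularization-independent thin-wall limit if and only if the allowed jumps of the extrinsic curvature lie in the kernel of a Hessian of $f$. In every such case we give the junction conditions. Jumps of the curvature and double layers are allowed in all theories. Arbitrary kinks require Lovelock gravity, and traceless kinks allow in addition a function of the Ricci scalar. Pure-trace kinks, as in the Randall–Sundrum model, allow an arbitrary function of the Weyl tensor and a finite-dimensional space of polynomials. In five dimensions this space has dimension six and contains a quartic and a quintic density.

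## I. INTRODUCTION

A brane world such as that of Randall and Sundrum [1] is a kink of the metric, tied to the matter on the brane by Israel's conditions [2]. These conditions extend to Lovelock gravity [3–5], whose Lagrangian is a combination of the Euler densities $I^{(m)}$. We study the general action

$$S=\chi^{-1}\int d^Dx\sqrt{-g}\,f(g_{ab},R_{abcd})+S_{brane}+S_m ,\tag{1.1}$$

where $D\geq4$ and $f$ is smooth for all values of the curvature and invariant under the full Lorentz group.

Balcerzak and Dąbrowski [6] considered $f(X,Y,Z)$, with $X=R$, $Y=R_{ab}R^{ab}$ and $Z=R_{abcd}R^{abcd}$. To avoid powers of the delta function they took both the extrinsic curvature $K$ and the Riemann tensor to be continuous. It was later found that $F(R)$ gravity allows a traceless jump of $K$ [7], and that quadratic gravity allows curvature jumps and double layers [8]. Less regular metrics have also been treated by boundary terms [9–11], by prescribed delta sequences [12], and in spherical symmetry [13].

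The most general distributional treatment is that of Senovilla [14], who requires each term of the expanded field equations to be a distribution. This leaves jumps of $K$ only to Einstein and $F(R)$ gravity, and double layers only to quadratic gravity. He remarks that the unexpanded equations may lead to other conditions.

We ask instead when the field equations as a whole converge as a smooth wall becomes thin. We obtain a necessary and sufficient criterion, without assuming any symmetry. Its solutions are listed below, where $W$ is the Weyl tensor and $F$ is an arbitrary function.

| Jump of $K$ | Theories (1.1) | Theories $f(X,Y,Z)$ |
|---|---|---|
| zero (curvature may jump) | all | all |
| traceless | $F(R)$ + Lovelock | $F(X)+\alpha I^{(2)}$ |
| pure trace | $F(W)$ + a finite-dimensional space of polynomials | $F(W_{abcd}W^{abcd})+\beta X+\alpha I^{(2)}$ |
| arbitrary | Lovelock | $\text{const}+\beta X+\alpha I^{(2)}$ |

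Some of the algebra is known from other problems. The Hessian is the one used for degenerate metric theories in Ref. [15], and the Lagrangians for which it vanishes are classified in Ref. [16]. For pure-trace kinks our criterion says that the traced field equation is at most of third order. Oliva and Ray [17] found such theories at the six-derivative level, and Murcia [18] classified those with a second-order trace. We solve the third-order problem for all $f$ in five dimensions.

Section II formulates the problem and the criterion. Section III proves necessity, and Section IV solves the criterion. Section V proves sufficiency and gives the junction conditions. Section VI treats five dimensions, and Section VII is a summary.

## II. THE PROBLEM OF THE THIN-WALL LIMIT IN A FOURTH-ORDER BRANE WORLD

Define the density $\mathcal E^{ab}$ by $\delta\int\sqrt{-g}f=-\int\mathcal E^{ab}\delta g_{ab}$. The field equations are

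$$\mathcal E^a{}_b=\frac\chi2\sqrt{-g}\,T^a{}_b .\tag{2.1}$$

Foliate spacetime by timelike hypersurfaces $w=$ const, with coordinates $x^i$, unit normal $n$, induced metric $h$, covariant derivative $D_i$, curvature $r_{ijkl}$, lapse $N$ and shift $\vec N$. We treat tangential tensors $A^i{}_j$ as matrices and write $A^\dagger=h^{-1}A^Th$. Put

$$K=\frac1{2N}h^{-1}(\partial_w-L_{\vec N})h,\qquad \dot K=\frac1N(\partial_w-L_{\vec N})K ,$$

where $L$ is the Lie derivative. The sign of $K$ is opposite to that of Ref. [6]. The Riemann tensor $\mathcal R$ consists of three blocks:

$$\begin{aligned}G_{ijkl}&\equiv R_{ijkl}=r_{ijkl}-K_{ik}K_{jl}+K_{il}K_{jk},\\ C_{ijk}&\equiv R_{ijkn}=D_iK_{jk}-D_jK_{ik},\\ U_{ij}&\equiv R_{injn}=-(\dot K+K^2)_{ij}-N^{-1}D_iD_jN .\end{aligned}\tag{2.2}$$

Except when varying, we use Gaussian coordinates, $N=1$ and $\vec N=0$. A prime on a field denotes $\partial_w$.

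A *singular metric* is $g=dw^2+h$, with $h$ continuous and smooth up to the brane $w=0$ from each side. We write $[\Omega]=\Omega^+-\Omega^-$. If $[K]\ne0$, then $U$ contains $-[K]\delta(w)$, and a nonlinear function of it has no immediate meaning.

The symmetric tangential tensors have exactly four Lorentz-invariant subspaces $V$. These are $V_0=\{0\}$, the pure traces $V_{tr}$, the trace-free tensors $V_{tf}$, and the whole space $V_{all}$. We write $A=A_V+A_\perp$ for the corresponding decomposition.

Let $[K]\in V$. A *regularization of type $V$* of $g$ is a family of smooth metrics $g_\lambda=dw^2+h_\lambda$ with the following property. The quantities

$$h_\lambda,\quad h_\lambda^{-1},\quad K_\lambda,\quad (K_\lambda')_\perp ,\tag{2.3}$$

and each of their $x$-derivatives, are locally bounded uniformly in $\lambda$, and at each point with $w\ne0$ they converge to those of $g$ as $\lambda\to0$. Nothing is assumed about $(K'_\lambda)_V$. If also $g_\lambda=g$ for $|w|\ge\lambda$, we speak of a *thick wall*.

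Thick walls always exist. Write $h=A^T\hat hA$ with $A=\exp(|w|[K]/2)$. Then $\hat h$ is $C^1$ with bounded second derivatives, and it suffices to smooth $\hat h$ and $|w|$ in $|w|<\lambda$.

We say that $f$ *admits branes of type $V$* if, for every singular $g$ with $[K]\in V$, the densities $\mathcal E^a{}_b(g_\lambda)$ converge as distributions to the same limit for all regularizations of type $V$. The position of the indices can matter, because the limit may contain $\delta'(w)$. It does not matter if the stress tensors of the walls are bounded in $L^1$, since $h_\lambda\to h$ locally uniformly.

For symmetric tensors let $(A\wedge k)_{abcd}=A_{ac}k_{bd}+A_{bd}k_{ac}-A_{ad}k_{bc}-A_{bc}k_{ad}$. Adding $nn\wedge k$ to $\mathcal R$ adds $k$ to $U$ and leaves $G$ and $C$ fixed. We shall prove the following criterion.

*The theory (1.1) admits branes of type $V$ if and only if*

$$f''(\mathcal R)(nn\wedge k,\;nn\wedge\tilde k)=0\quad\text{for all }\mathcal R,\ \text{all }k\in V,\ \text{all }\tilde k\in V_{all}.\tag{2.4}$$

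*For polynomial $f$, condition (2.4) is necessary even if convergence to a common limit is required only for thick walls.*

By invariance, (2.4) holds for every spacelike unit $n$ if it holds for one.

## III. A NECESSARY CONDITION FOR A KINK OF THE METRIC

Suppose that $f$ admits branes of type $V$, and take $g$ smooth. The constant family is a regularization, so every regularization must have the limit $\mathcal E^a{}_b(g)$.

Let $g_\lambda-g$ be supported in a fixed compact set. Test the equations with a lapse variation equal to one near this set. This gives

$$\mathcal I_\lambda\equiv\int\left(\sqrt{-h_\lambda}\,\varrho_\lambda-\sqrt{-h}\,\varrho\right)\longrightarrow0 .\tag{3.1}$$

Here $\varrho(h,K,\mathcal R)$ is the derivative of $Nf$ with respect to a constant lapse at $N=1$. Where $K=0$, Eq. (2.2) gives

$$\varrho=\partial_N\left\{Nf(G,\,C/N,\,U/N^2)\right\}_{N=1}.\tag{3.2}$$

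Every $\mathcal R$ occurs at a point of $w=0$ with $K=0$, as one sees in Riemann normal coordinates.

It is enough to show that $\varrho_{UU}(k,\tilde k)=0$ at all such points. Indeed, (3.2) then says that $N^{-3}f_{UU}(G,C/N,U/N^2)(k,\tilde k)$ is independent of $N>0$. It tends to zero as $N\to\infty$, so it vanishes, and this is (2.4).

Take a nonzero smooth $\Phi$ with compact support in $(-1,1)$, and compactly supported fields $k\in V$ and $\tilde k\in V_{all}$. Put

$$h_\lambda=h\exp\left\{2\Phi(s)\,(a\lambda k+b\lambda^2\tilde k)\right\},\qquad s=w/\lambda .\tag{3.3}$$

This is a thick wall of type $V$. For $V_{tr}$ the $a$-term is a conformal factor, and for $V_{tf}$ it leaves $\det h$ unchanged. As functions of $(s,x,a,b,\lambda)$, the quantities $h,K,G,C,U_\perp$ and $\lambda U_V$ are smooth down to $\lambda=0$.

If $f$ is a polynomial in $U_V$, then $\lambda^p\mathcal I_\lambda$ is smooth in $(a,b,\lambda)$ for some $p$. Hence

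$$\mathcal I_\lambda=\sum_{j=-p}^0c_j(a,b)\lambda^j+O(\lambda),$$

and (3.1) forces all $c_j$ to vanish. At $a=b=0$ we have

$$\partial_aU=-\lambda^{-1}\Phi''k+O(1),\qquad \partial_bU=-\Phi''\tilde k+O(\lambda).$$

The other arguments of $\varrho$ have $\partial_a=O(1)$ and $\partial_b=O(\lambda)$, and all mixed derivatives are $O(\lambda)$. Since $dw=\lambda\,ds$,

$$0=\partial_a\partial_bc_0(0,0)=\int\Phi''^2ds\int_{w=0}\sqrt{-h}\,\varrho_{UU}(k,\tilde k).\tag{3.4}$$

The fields are arbitrary, so $\varrho_{UU}(k,\tilde k)=0$. This settles the polynomial case.

For general $f$ we first use rapid oscillations, a standard device in the theory of weak continuity [19]. The family $h_\lambda=h\exp\{2a\lambda^2\cos(w/\lambda)k\}$ is a regularization of type $V$, with $U_\lambda=U+a\cos(w/\lambda)k+O(\lambda)$. By (3.1), the integral of

$$\sqrt{-h}\,\{\varrho(U+ak\cos s)-\varrho(U)\},$$

averaged over $s$, vanishes. Differentiating twice in $a$ gives $\varrho_{UU}(k,k)=0$, and therefore $f_{UU}(k,k)=0$. Thus $f$ is affine in $U_V$, and the argument leading to (3.4) applies.

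## IV. THEORIES WHICH SATISFY THE CONDITION

For $V_0$ the condition is empty. For the other types, recall that curvature tensors are spanned by the squares $\omega^2=\omega\otimes\omega$ of simple bivectors, and that $(n\wedge u)^2=nn\wedge uu$.

For $V_{all}$ with any $k$, and for $V_{tr}$ with $k=g$, Eq. (2.4) is polynomial in $n$ and so holds for every vector $n$. It follows that

$$f^{(m+1)}(\mathcal R)(nn\wedge k,\omega_1^2,\dots,\omega_m^2)\tag{4.1}$$

is a quadratic form in $n$ which vanishes on the plane of each $\omega_i$.

By the Hartshorne–Hirschowitz theorem [20], $m$ generic lines in $\mathbb P^{D-1}$, $D\ge4$, lie on exactly $\max\{0,D(D+1)/2-3m\}$ independent quadrics. So (4.1) vanishes when $m\ge D(D+1)/6$. Therefore $f'(\mathcal R)(nn\wedge k)$ *is a polynomial of degree less than $D(D+1)/6$.*

### A. Arbitrary kinks

*The solutions are the Lovelock Lagrangians.* This algebraic fact is covered by Ref. [16]. We give a short proof because we need its method in Section VI.

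By the preceding remark $f$ is a polynomial, and we may take it homogeneous of degree $m$. The function

$$T=f^{(m)}\big((x_1\wedge y_1)^2,\dots,(x_m\wedge y_m)^2\big)$$

is quadratic in each of $2m$ vectors. It is thus a tensor with $2m$ symmetric index pairs, which we call vertices. We call $x_i$ and $y_i$ partners. The tensor is symmetric under exchange of partners and under exchange of whole pairs.

It also vanishes when any two of the vectors coincide. Displaying only the two vertices concerned, this means

$$(ab|cd)+(cd|ab)+(ac|bd)+(bd|ac)+(ad|bc)+(bc|ad)=0.\tag{4.2}$$

A complete contraction of $T$ with the metric is a union of cycles through the vertices. A cycle of length one is a loop. Call a contraction *reducible* if it is a combination of contractions with more loops. Contracting $b$ with $c$ in (4.2) shows that exchanging two neighbours in a cycle changes the sign, up to terms with more loops.

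Every contraction containing a cycle $\mathcal C$ which is not a loop is reducible:

1. If $\mathcal C$ has even length, move one vertex once around it. This reproduces the contraction with the opposite sign.
2. If $\mathcal C$ contains two partners, their exchange is both a symmetry and an odd permutation.
3. If a vertex of $\mathcal C$ has its partner in another cycle which is not a loop, we may assume both cycles odd. Equation (4.2) for these partners merges the two into one even cycle, and case 1 applies.
4. Otherwise two vertices of $\mathcal C$ have loops as partners. Exchanging these two pairs is both a symmetry and a transposition in $\mathcal C$.

Hence all contractions vanish if the one consisting only of loops, $T_0$, does. In that case $T=0$, because $T$ is a combination of products of metrics [21], and contraction is a nondegenerate pairing on such tensors.

If $2m>D$, then $T_0=0$, since each of its terms in an orthonormal basis repeats a vector. If $2m\le D$, then $I^{(m)}$ satisfies (2.4) and has $T_0\ne0$, so $f$ is a multiple of it.

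### B. Traceless kinks

*The solutions are $F(R)$ plus a Lovelock Lagrangian.* These clearly satisfy (2.4). Conversely, (2.4) gives

$$f''(nn\wedge k,nn\wedge\tilde k)=\mu(\mathcal R,n)\,R(nn\wedge k)\,R(nn\wedge\tilde k),$$

where $R(\cdot)$ is the scalar curvature. Taking $k=\tilde k=uu$ and using $nn\wedge uu=uu\wedge nn$ shows that $\mu$ is independent of $n$.

For traceless $k$, Eq. (2.4) also gives $f'''(nn\wedge k,nn\wedge h,nn\wedge h)=0$. So $\mu$ is constant along $nn\wedge k$. As $n$ and $k$ vary, these tensors span an invariant subspace with nonzero Weyl and traceless Ricci parts, hence all tensors with $R=0$. Thus $\mu=F''(R)$ for some $F$, and $f-F(R)$ falls under case A.

### C. Pure-trace kinks

Write $\mathcal R=W+P\wedge g$, where $P$ is the Schouten tensor. Let $\sigma_m$ be the elementary symmetric functions of the eigenvalues of $P$, and put

$$B(n;\mathcal R)=B^{ab}n_an_b=f'(\mathcal R)(nn\wedge g),\qquad B^{ab}=\partial f/\partial P_{ab}.$$

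Condition (2.4) says that $B$ *does not depend on $U$*. We have seen that $B$ is then a polynomial, so

$$f=F(W)+\int_0^1B^{ab}(W+tP\wedge g)P_{ab}\,dt .\tag{4.3}$$

Here $F$ is any invariant function of $W$, and the second term is a polynomial of degree less than $1+D(D+1)/6$.

Differentiating $f''(nn\wedge g,nn\wedge g)=0$ with respect to $n$ gives $f''(nn\wedge g,(nv+vn)\wedge g)=0$. Hence $B$ *depends on $C$ only through its traceless part $M$*.

We now find the polynomial solutions of degree at most three. On $W=0$ a solution is affine in each eigenvalue of $P$, so a homogeneous one is a multiple of $\sigma_m$. Modulo $F(W)$, degrees one and two therefore give $R$ and $I^{(2)}$.

For degree three, let $P^\circ$ be the traceless part of the tangential block $P_\parallel$. Let $E_{ij}=W_{injn}$, and let $\widetilde W$ be the Weyl part of $G$. A change of $U$ changes $E$ arbitrarily. It fixes $M$, $\widetilde W$, $\operatorname{tr}P_\parallel$ and the traceless Ricci part $(D-3)P^\circ-E$ of $G$. The four candidate densities give the following.

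| $f$ | $B$ |
|---|---|
| $\sigma_3$ | $-\frac12P^\circ\!\cdot P^\circ+\frac{D-2}{2(D-1)}(\operatorname{tr}P_\parallel)^2$ |
| $W^{acbd}P_{ab}P_{cd}$ | $2E\cdot P^\circ$ |
| $P_{ab}W^{acde}W^b{}_{cde}$ | $2E\cdot E+M\cdot M$ |
| $\sigma_1W^2$ | $\frac{4(D-2)}{D-3}E\cdot E+4M\cdot M+\widetilde W\cdot\widetilde W$ |

Here $W^2=W_{abcd}W^{abcd}$. The terms in $P^\circ$ and $E$ must form a multiple of the square of $(D-3)P^\circ-E$. This leaves

$$\begin{aligned}f_3&=\sigma_3+\frac{W^{acbd}P_{ab}P_{cd}}{2(D-3)}-\frac{\sigma_1W^2}{8(D-2)(D-3)},\\ \tilde f_3&=P_{ab}W^{acde}W^b{}_{cde}-\frac{D-3}{2(D-2)}\sigma_1W^2 ,\end{aligned}\tag{4.4}$$

of which the second is nonzero for $D\ge5$ (compare Ref. [17]).

### D. The theories $f(X,Y,Z)$

For $m\ge3$, the density $I^{(m)}$ vanishes on curvature tensors supported in four dimensions, where $X,Y,Z$ are independent. So it cannot occur in the Taylor series of $f(X,Y,Z)-F(X)$. This gives the entries for $V_{tf}$ and $V_{all}$ in the table of Section I.

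For $V_{tr}$, change variables to $f=\phi(\sigma_1,\sigma_2,W^2)$. The function $f$ is affine along $P+t\,nn$. Along this line $(\sigma_1,\sigma_2)$ moves linearly, in the direction $(n^2,\ \sigma_1n^2-P_{ab}n^an^b)$. These directions fill an open set unless $P\propto g$. Hence

$$\phi=\phi_0(W^2)+\sigma_1\phi_1(W^2)+\sigma_2\phi_2(W^2).$$

Then $B=\phi_1+\phi_2\operatorname{tr}P_\parallel$. This is independent of $U$ only if $\phi_1$ and $\phi_2$ are constant, which gives the remaining entry.

## V. EQUIVALENT LAGRANGIAN AND THE JUNCTION CONDITIONS

Assume (2.4). We remove the unbounded quantity $\dot K_V$ from the action by subtracting a total derivative. This extends the construction known for Lovelock gravity [4].

Put $H^{abcd}=\partial f/\partial R_{abcd}$, $\Psi^{ij}=H^{injn}$ and $\Pi_0=-4\sqrt{-h}\,\Psi$. By (2.2) and (2.4), the density $N\sqrt{-h}f$ contains $\dot K_V$ only through the term $N\operatorname{tr}(\Pi_0\dot K_V)$, whose coefficient is independent of $U$.

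For $k\in V$, the one-form $\operatorname{tr}(\Pi_0k)$ depends on $K_V$ algebraically and is closed in $K_V$:

- For $V_{tr}$ it is proportional to $B$. Derivatives of $K_V$ enter only the trace part of $C$, on which $B$ does not depend. A one-form in one variable is closed.
- For $V_{tf}$ and $V_{all}$ only the Lovelock terms contribute. They give $\delta^{i\,i_1i_2\cdots}_{j\,j_1j_2\cdots}k^j_i\,G^{j_1j_2}_{i_1i_2}\cdots$, whose derivative along $\delta K=\tilde k$ is symmetric in $k$ and $\tilde k$.

The one-form therefore has the potential

$$Q=\int_0^1\operatorname{tr}\big\{\Pi_0(K_\perp+sK_V)\,K_V\big\}\,ds .\tag{5.1}$$

The Lagrangian

$$\mathcal L=N\sqrt{-h}\,f-(\partial_w-L_{\vec N})Q\tag{5.2}$$

has the same field equations as (1.1). By the chain rule $\dot K_V$ cancels in it. So $\mathcal L$ is a smooth function of $N,h,K,\dot K_\perp$ and finitely many of their $x$-derivatives.

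To test $\mathcal E^a{}_b$ with a smooth, compactly supported $\psi^b{}_a$, take $\delta g_{ab}=g_{c(a}\psi^c{}_{b)}$. With $\psi$ the tangential block, this means

$$\delta N=\nu=\tfrac12\psi^w{}_w,\qquad \delta N^i=\xi^i=\tfrac12(\psi^i{}_w+h^{ij}\psi^w{}_j),\qquad h^{-1}\delta h=\tfrac12(\psi+\psi^\dagger).$$

Using $(A^\dagger)'=(A')^\dagger-2(KA^\dagger-A^\dagger K)$, we find

$$\begin{aligned}\delta K&=\tfrac14\{\psi'+(\psi')^\dagger\}+\tfrac12(K\psi-\psi K)-\nu K-\tfrac12\{D\xi+(D\xi)^\dagger\},\\ \delta\dot K&=(\delta K)'-\nu K'-L_\xi K .\end{aligned}\tag{5.3}$$

Here $K'$ occurs only in the combination $\frac12(K'\psi-\psi K')-2\nu K'$. The $\perp$ part of this combination involves only $K'_\perp$, since a multiple of the identity commutes with $\psi$ and a commutator is traceless.

Thus $\delta\mathcal L(g_\lambda)$ is a smooth function of the quantities (2.3), their $x$-derivatives and the test field. By dominated convergence,

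$$\int\mathcal E^a{}_b(g_\lambda)\,\psi^b{}_a=-\int\delta\mathcal L(g_\lambda)\longrightarrow-\int_{w\neq0}\delta\mathcal L(g).\tag{5.4}$$

The limit depends only on $g$. This completes the proof of the criterion.

To evaluate the limit, let $\Theta$ and $\Pi$ be the variational derivatives of $\mathcal L$ with respect to $K$ and $\dot K$, with integration by parts in $x$ only. Both are taken self-adjoint, and $\Pi_V=0$. Put

$$\Gamma=\Pi K-K\Pi,\qquad \pi=\Theta-\Pi'+\Gamma ,$$

so that $\pi$ is self-adjoint too. By (5.3), up to tangential divergences and terms without $w$-derivatives of $\psi,\nu,\xi$,

$$\delta\mathcal L=\tfrac12\operatorname{tr}(\Pi\psi'')+\operatorname{tr}\{(\tfrac12\Theta+\Gamma)\psi'\}-\nu'\operatorname{tr}(\Pi K)+\xi'^jD_i\Pi^i{}_j .$$

Integrate by parts on each side of the brane. The limit (5.4) equals the ordinary $\mathcal E^a{}_b$ in the bulk plus

$$\begin{aligned}\mathcal E^i{}_j\big|_{sing}&=-\tfrac12[\Pi]^i{}_j\,\delta'(w)+\tfrac12[\pi+\Gamma]^i{}_j\,\delta(w),\\ \mathcal E^w{}_j\big|_{sing}&=\tfrac12D_i[\Pi]^i{}_j\,\delta(w),\\ \mathcal E^w{}_w\big|_{sing}&=-\tfrac12[\operatorname{tr}\Pi K]\,\delta(w).\end{aligned}\tag{5.5}$$

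A jump of $\Pi$ is a double layer. For an ordinary brane the singular part of the source is $S^a{}_b\delta(w)$, so $[\Pi]=0$. Since $[K]\in V$ and $\Pi_V=0$, the matrices $[K]$ and $\Pi$ then commute and are orthogonal. Hence $S^a{}_b$ must be tangential, and *the complete junction conditions are*

$$\boxed{\;[K]\in V,\qquad[\Pi]=0,\qquad[\pi^i{}_j]=\chi\sqrt{-h}\,S^i{}_j\;}\tag{5.6}$$

It remains to express $\Pi$ and $\pi$ through $f$. They are the momenta in the surface term $\operatorname{tr}(\Pi\,\delta K)+\frac12\operatorname{tr}(\pi h^{-1}\delta h)$ of $\delta\mathcal L$ (compare Ref. [10]). For the unsubtracted Lagrangian, Eq. (2.2) gives $\Pi_0$ and

$$\frac{\pi_0^{jk}}{4\sqrt{-h}}=\big(\nabla_n\Psi+\Psi\operatorname{tr}K-K\Psi-\Psi K\big)^{jk}-H^{jlkm}K_{lm}-2D_iH^{i(jk)n}.\tag{5.7}$$

Write $\delta Q=\operatorname{tr}(Q_K\delta K)+\operatorname{tr}(Q_hh^{-1}\delta h)$ up to a tangential divergence, with $Q_K$ and $Q_h$ self-adjoint. Then

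$$\Pi=\Pi_0-Q_K,\qquad\pi=\pi_0-2Q_h .\tag{5.8}$$

The known conditions follow as special cases.

- If $K$ and the curvature are continuous, (5.6) becomes $2[\nabla_nH^{injn}]=\frac\chi2S^{ij}$. This is the result of Ref. [6], extended to general $f$ in Ref. [14].
- For $f=R$ and $V_{all}$ we have $Q=-2\sqrt{-h}\operatorname{tr}K$ and $\Pi=0$. We obtain Israel's condition $[K^i{}_j-\delta^i_j\operatorname{tr}K]=-\frac\chi2S^i{}_j$.
- For $f=F(R)$ and $V_{tf}$ we have $Q=0$. We obtain $[F']=0$ and $\delta^i_j[\partial_wF']-F'[K^i{}_j]=\frac\chi2S^i{}_j$, in agreement with Ref. [7]. The extra terms found in Ref. [12], by integrating covariant components along a prescribed profile, are absent from the mixed density.
- For $V_0$, the last two lines of (5.5) are the relations between the double layer, the external flux and the external pressure found for quadratic gravity in Ref. [8]. They now hold for every $f$.

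A simple new case is $f=R-2\Lambda+F(W)$ with $[K^i{}_j]=[\kappa]\delta^i_j$. The term $F(W)$ does not contribute to $Q$. With $\Psi$ and $\pi_0$ computed from $F$ alone, (5.6) reads

$$[\Psi]=0,\qquad 2(D-2)[\kappa]\,\delta^i_j+\frac{[\pi_0]^i{}_j}{\sqrt{-h}}=\chi S^i{}_j .\tag{5.9}$$

## VI. FIVE-DIMENSIONAL THEORIES WITH RANDALL–SUNDRUM BRANES

*In $D=5$ the theories admitting branes of type $V_{tr}$ are exactly*

$$f=F(W)+\beta R+\alpha I^{(2)}+\mu_3f_3+\tilde\mu_3\tilde f_3+\mu_4f_4+\mu_5f_5 .\tag{6.1}$$

*Here $f_4$ is defined by (4.3) and (6.4) below, and*

$$f_5=P_{ab}p^ap^b,\qquad p^a=\epsilon^{abcde}W_{bcfg}W_{de}{}^{fg}.$$

By Section IV C only degrees four and five remain to be examined. We deal with polynomial identities, so we may use Euclidean signature and an orthonormal basis $e_0,\dots,e_4$.

Let $b(n;\mathcal R_1,\dots,\mathcal R_m)$ be the polarization of $B$. An invariant $b$ comes from a solution, through (4.3), exactly when the following hold.

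- **(i)** $b(n;\omega^2,\dots)=0$ for $n$ in the plane of $\omega$.
- **(ii)** $b(n;ee\wedge g,\dots)$ is symmetric in $n$ and $e$.

The second condition is the integrability of $B^{ab}dP_{ab}$. We use two consequences.

- **(iii)** $b(n;ee\wedge g,ee\wedge k,\dots)=0$.
- **(iv)** $b=0$ if three of its arguments have the form $ee\wedge k$ or $(ne+en)\wedge k$, with the same $e$.

The first follows from (i) and (ii). For the second, take three planes containing $e+t_in$, with distinct $t_i$. A quadric containing three points of a line contains the line, so it vanishes at $n$. The squares of such bivectors span the tensors in (iv).

We also evaluate $B$ at $n=e_0$ on diagonal tensors $\sum r_{ij}(e_i\wedge e_j)^2$. Put

$$(x,y,z)=(r_{23},r_{24},r_{34}),\qquad(\bar x,\bar y,\bar z)=(r_{14},r_{13},r_{12}),\qquad\partial=\partial_{\bar x}+\partial_{\bar y}+\partial_{\bar z}.$$

Condition (iii) with $e=e_1$ says that $\partial B$ contains no barred variable. Sums in these variables are cyclic.

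### A. Uniqueness at quartic order

By (iv), no monomial of $B$ has three factors $r_{ij}$ sharing an index. So on diagonal tensors $B$ is a combination of

$$A_1=\sum x\bar x(x+\bar x),\quad A_2=\sum x\bar x(y+\bar y+z+\bar z),\quad A_3=xyz+\sum x\bar y\bar z .$$

The barred terms of $\partial A_1$ and $\partial A_3$ are $2\sum x\bar x$ and $\sum x(\bar y+\bar z)$. Those of $\partial A_2$ are the sum of these two. Hence

$$B\propto A_2-A_1-A_3 .\tag{6.2}$$

We must show that $B=0$ if it vanishes on diagonal tensors. Let $\rho$ and $\tau$ be the scalar and traceless Ricci parts of $G$. The cubic $O(4)$ invariants of $G$ are $\rho^3$, $\rho\tau^2$, $\tau^3$, $\tau^2\widetilde W$, $\rho\widetilde W^2$ and $\widetilde W^3$. They have different multidegrees and none vanishes on diagonal tensors. So $B$ has no term cubic in $G$.

By the reflection $n\to-n$, $B$ is even in $M$. Writing $G=q\wedge h+\widetilde W$, we have

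$$B=c_1\operatorname{tr}q\;M\cdot M+c_2q_{ij}M_{ikl}M_{jkl}+c_3q_{ij}M_{kli}M_{klj}+c_4\widetilde W_{ijkl}M_{ijm}M_{klm}.$$

There is only one $\widetilde WMM$ term, because the symmetric square of $M=(\frac32,\frac12)\oplus(\frac12,\frac32)$ contains $(2,0)\oplus(0,2)$ once.

By (ii) with $e=e_1$, the expression $c_1M\cdot M+c_2M_{1kl}M_{1kl}+c_3M_{kl1}M_{kl1}$ equals its counterpart with $e_0$ and $e_1$ exchanged. It must therefore vanish when no component of $\mathcal R$ carries the index 1 exactly once. Let $i,j,k\ge2$.

- Taking only $M_{ijk}\ne0$ gives $c_1=0$.
- Taking $M_{1j1}=2a_j$ and $M_{ijk}=\delta_{jk}a_i-\delta_{ik}a_j$ gives $c_2+2c_3=0$.
- Now apply (iv) to $G=e_1e_1\wedge s$ and to $M_{1jk}=m_{jk}$, with $m$ symmetric and traceless. For $s=h$ we get $c_2=0$. For traceless $s_{jk}$ we then get $c_4\operatorname{tr}(sm^2)=0$.

Thus $B=0$.

### B. Existence at quartic order

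Regard bivectors as matrices and put $p_{ij}=*(n\wedge\omega_i\wedge\omega_j)$. Define three forms on $(\omega_1^2,\omega_2^2,\omega_3^2)$ by summing the following over permutations:

$$\begin{aligned}b_1&\propto p_{12}\,p_{23}\,(\omega_1\cdot\omega_3),\\ b_2&\propto p_{12}\,*\{n\wedge\omega_3\wedge(\omega_1\omega_3\omega_2+\omega_2\omega_3\omega_1)\},\\ b_3&\propto\Big\{n^2\operatorname{tr}(\omega_1\omega_2\omega_3)-\sum_{cyc}n\cdot\omega_1\omega_2\omega_3n\Big\}\operatorname{tr}(\omega_1\omega_2\omega_3).\end{aligned}\tag{6.3}$$

The brace in $b_3$ equals $n^2\operatorname{tr}(\eta_1\eta_2\eta_3)$, where $\eta_i$ is the projection of $\omega_i$ orthogonal to $n$. So all three forms satisfy (i).

On diagonal tensors the cubic $B_j$ belonging to $b_j$ is a nonzero multiple of $A_j$. We normalize it to $A_j$ and set

$$B=\tfrac14(B_2-B_1-B_3).\tag{6.4}$$

We first verify (iii). Take $e$ unit and $v\perp e$. Put $\omega_1=e\wedge u$, $\omega_2=e\wedge v$ and $\omega_3=\omega$, and sum $u$ over an orthonormal basis of $e^\perp$. Let $\ell=*(n\wedge e\wedge\omega)$. Then $p_{12}=0$, and up to sign $p_{13}=\ell\cdot u$ and $p_{23}=\ell\cdot v$. Also $\omega_1\omega_2=-(u\cdot v)ee^T-uv^T$. Define

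$$O_1=(\ell\cdot v)^2,\qquad O_2=\langle n\wedge e\wedge\omega,\;n\wedge e\wedge v\wedge\omega v\rangle .$$

Up to constant factors:

- $b_1$ gives $\sum_u(\ell\cdot u)(\ell\cdot v)(u\cdot v)=O_1$.
- $b_2$ gives $\sum_u(\ell\cdot u)*(n\wedge e\wedge v\wedge u\wedge\omega v)\propto O_2$ and $(\ell\cdot v)\sum_u*(n\wedge e\wedge u\wedge v\wedge\omega u)\propto O_1$.
- $b_3$ gives $\sum_u\langle n\wedge e\wedge u\wedge v,\,n\wedge e\wedge\omega\rangle\,(u\cdot\omega v)\propto O_2$.

The quantities $O_1$ and $O_2$ are already independent on diagonal tensors: take $(n,e,v)=(e_0,e_1,e_2)$, and $\omega=e_3\wedge e_4$ or $e_2\wedge e_3$. There (6.4) satisfies (iii) by the computation leading to (6.2). So it satisfies (iii) identically.

For (ii), consider

$$a=b(n;ee\wedge g,\omega_2^2,\omega_3^2)-(n\leftrightarrow e),\qquad\omega_i=x_i\wedge y_i .$$

This is an invariant tensor with six vertices. By (i), (iii) and antisymmetry, Eq. (4.2) holds between $n$ or $e$ and any other vertex. It also holds between partners. Suppose that $e$ lies on a cycle which is not a loop.

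1. If the cycle is even, moving $e$ around it shows that the contraction is reducible.
2. If it has length three, moving $e$ one step only reflects the cycle, with the same conclusion.
3. If it has length five, either two partners become neighbours after moving $n$ and $e$, or the cycle is $(e,x_2,x_3,y_2,y_3)$ up to relabelling. In the latter case moving $e$ one step reproduces the contraction after relabelling. Both cases are reducible.

The same holds for $n$. When $n$ and $e$ are both loops, the contraction vanishes by antisymmetry. Hence all contractions vanish and $a=0$.

So (4.3) with $F=0$ and (6.4) define a solution $f_4$. Evaluation at constant curvature shows that $f_4=\sigma_4$ when $W=0$.

### C. Quintic order

Now $b$ is a quadric through four lines. For generic lines such quadrics form a three-dimensional space [20].

Regard the $p_{ij}$ as linear forms in $n$, and define $s_1$ by $p_{12}\wedge p_{13}\wedge p_{14}=s_1*\omega_1$. It has degree two in $\omega_1$ and one in each other $\omega_i$. Define $s_2$ likewise.

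Suppose that $s_1\ne0$ and that $p_{34}$ does not annihilate the plane of $\omega_1$. Then some $n$ has $p_{13}=p_{14}=0$ and $p_{12}p_{34}\ne0$. So the three products below are generically independent, and

$$b=t_{12|34}\,p_{12}p_{34}+t_{13|24}\,p_{13}p_{24}+t_{14|23}\,p_{14}p_{23}.$$

The coefficient $t_{12|34}$ is a rational function of the eight vectors $x_i,y_i$, where $\omega_i=x_i\wedge y_i$. It is regular wherever the two suppositions hold.

The second supposition fails only in codimension two. Any irreducible factor of the denominator must therefore divide $s_1$, and by symmetry also $s_2$. It would be an $SL(5)$ invariant of degree at most one in each $\omega_i$. Its degree in the vectors would then be even, at most eight, and divisible by five, hence zero. So $t_{12|34}$ is a polynomial, linear in each $\omega_i$.

Invariance and the permutation symmetries now give

$$\begin{aligned}t_{12|34}={}&c_1(\omega_1\cdot\omega_2)(\omega_3\cdot\omega_4)+c_2\big((\omega_1\cdot\omega_3)(\omega_2\cdot\omega_4)+(\omega_1\cdot\omega_4)(\omega_2\cdot\omega_3)\big)\\&+c_3\operatorname{tr}(\omega_1\omega_3\omega_2\omega_4)+c_4\operatorname{tr}\big((\omega_1\omega_2+\omega_2\omega_1)(\omega_3\omega_4+\omega_4\omega_3)\big).\end{aligned}$$

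On diagonal tensors the $c_1$ and $c_4$ terms vanish. The $c_2$ and $c_3$ terms give nonzero multiples of $\sum x^2\bar x^2$ and $\sum x\bar xy\bar y$. Since $\partial B$ contains no barred variable, $c_2=c_3=0$.

Next impose (iii), with $\omega_1$ and $\omega_2$ as in part B and $\omega_3=\omega_4=\omega$. Since $\omega\ell=0$, the $c_1$ term gives zero. The $c_4$ term gives a nonzero multiple of $(\ell\cdot v)^2|\omega e|^2$, so $c_4=0$.

The remaining term is $B\propto(p^an_a)^2$. By the first Bianchi identity, $p^a$ is unchanged when $W$ is replaced by $\mathcal R$. So (i) and (ii) hold, and the term integrates to $f_5$. This proves (6.1).

### D. An example

Take (6.1) with $F=-2\Lambda$ and $\beta=1$. For a warped flat metric with $K^i{}_j=\kappa(w)\delta^i_j$ we have $W=0$, $P_\parallel=-\frac12\kappa^2h$ and $P_{nn}=-\kappa'-\frac12\kappa^2$. Equation (5.2) gives

$$\frac{\mathcal L}{\sqrt{-h}}=-2\Lambda+12\kappa^2-8\alpha\kappa^4-\frac{\mu_3}{20}\kappa^6+\frac{3\mu_4}{112}\kappa^8 .$$

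By symmetry $\Pi=0$ and $\pi^i{}_j=\frac14\delta^i_j\,\partial\mathcal L/\partial\kappa$.

The metric $ds^2=dw^2+e^{-2|w|/l}\eta_{ij}dx^idx^j$ solves the bulk equations when $\mathcal L=\kappa\,\partial\mathcal L/\partial\kappa$ at $\kappa=1/l$. By (5.6) it carries a brane $S^i{}_j=-\sigma\delta^i_j$ with tension

$$\chi\sigma=\frac{12}{l}-\frac{16\alpha}{l^3}-\frac{3\mu_3}{20\,l^5}+\frac{3\mu_4}{28\,l^7}.\tag{6.5}$$

The first two terms are the Randall–Sundrum and Gauss–Bonnet values.

## VII. SUMMARY

We have shown that the algebraic condition (2.4) decides which thin branes a theory (1.1) admits, and that (5.6) gives the junction conditions in every admissible case. The continuity of the curvature assumed in Ref. [6], and required for generic theories in Ref. [14], is never needed for the limit to exist. The continuity of $K$ can be relaxed exactly in the theories listed in Section I. In five dimensions, the theories admitting pure-trace kinks on arbitrary backgrounds are those of Eq. (6.1).

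The results concern timelike branes, parity-even Lagrangians, and restrictions on $[K]$ which do not refer to the curvature. Special backgrounds may allow further kinks, as in Ref. [13]. For non-polynomial $f$, the proof of necessity uses regularizations which are not confined to the wall. For $D\neq5$ we have bounded the degree of the polynomial terms of type $V_{tr}$, but listed them only through cubic order. We have not discussed the stability of these theories or matter models for the wall.
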